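# The ιquantum Kohno–Drinfeld theorem from one pentagon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodish and Motorin proved that the monodromy of the boundary Casimir connection of $\mathfrak{so}_m\subset\mathfrak{sl}_m$ is the ιquantum Weyl group action. Their proof uses two Howe dualities and the Kohno–Drinfeld theorem. We give a short direct proof that uses none of these. We transport each generator of $\mathfrak{so}_m$ from its wall of the Weyl chamber to the base point, and replace its eigenvalues by quantum integers. One application of the pentagon equation shows that the resulting operators satisfy the ιSerre relations. The proof covers every $q$ that is not a root of unity, and it extends to types $D$ and $E$.

## 1. Statement

Write $\mathbf i=\sqrt{-1}$, $q^x=e^{2\pi\mathbf i hx}$ and $[x]=(q^x-q^{-x})/(q-q^{-1})$, with $[x]=x$ at $h=0$. Call $h\in\mathbb C$ *admissible* if $h=0$ or $h\notin\mathbb Q$. For such $h$ the numbers $[\ell]$, $\ell\in\mathbb Z$, are distinct.

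### The connection

Put $J_{ab}=E_{ab}-E_{ba}\in\mathfrak{so}_m$ and $L_i=\mathbf iJ_{i,i+1}$. Let $M$ be a finite-dimensional integrable $\mathfrak{so}_m$-module, that is, an $SO_m$-module. Each $L_i$ is diagonalizable on $M$ with integer eigenvalues. For a root $\alpha=z_a-z_b$ of $\mathfrak{sl}_m$ write $J_\alpha=J_{ab}$. The boundary Casimir connection [BK], normalized as in [BM, §3.4], is

$$\nabla=d-\omega,\qquad \omega=h\sum_{\alpha>0}J_\alpha^2\,\frac{d\alpha}{\alpha}.$$

It is flat, because $J_{ab}^2+J_{ac}^2+J_{bc}^2$ is the Casimir element of a copy of $\mathfrak{so}_3$ and $J$'s with disjoint indices commute. It is invariant under the simple reflection $s_i$, acting on the fibre by $\tilde s_i=e^{\pi\mathbf iL_i/2}$.

Fix a base point $z$ in the real chamber $C$ where all $\alpha_i=z_i-z_{i+1}$ are positive. The monodromy representation of the braid group is $\pi_h(\sigma_i)=\tilde s_i\mathcal P_i$. Here $\mathcal P_i$ is parallel transport from $z$ to $s_iz$ along a positive half-turn around $\alpha_i=0$.

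### The ιquantum Weyl group

The algebra $U^\iota$ has generators $B_1,\dots,B_{m-1}$ and relations

$$\begin{aligned}B_i^2B_j-[2]B_iB_jB_i+B_jB_i^2&=B_j&&(i,j\text{ adjacent}),\\ B_iB_j&=B_jB_i&&(\text{otherwise}).\end{aligned}\tag{1}$$

At $q=1$ this is the usual presentation of $U(\mathfrak{so}_m)$ on the generators $L_i$ [IK, §2].

Let $h$ be admissible. A finite-dimensional $U^\iota$-module is *integrable* if each $B_i$ is diagonalizable with eigenvalues $[\ell]$, $\ell\in\mathbb Z$. We have $x^2-[2][\ell]x+[\ell]^2-1=(x-[\ell+1])(x-[\ell-1])$. So, for such a $B_i$, the cubic relation says exactly that

$$B_j\text{ maps the }[\ell]\text{-eigenspace of }B_i\text{ into the sum of the }[\ell\pm1]\text{-eigenspaces.}\tag{2}$$

The Wang–Zhang operator ${}^\iota T_i$ ([WZ], [BM, §4.5]) acts on the $[\ell]$-eigenspace of $B_i$ by the finite sum

$$\tau_\ell=\sum_{k\ge0,\ k\equiv\ell\ (2)}(-q)^{-k/2}P_k([\ell]).$$

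The $P_k$ are the ιdivided powers: $P_0=1$, $P_1(x)=x$, and for $k\ge 2$

$$P_k(x)=\frac{x\,(x-[2-k])(x-[4-k])\cdots(x-[k-2])}{[k]!}.$$

For irreducible $M$, let $M_q$ be the standard $U^\iota$-module deforming $M$, due to Gavrilik and Klimyk; see [IK, §3]. It is integrable and irreducible for admissible $h$. Its explicit matrices $B_i'(h)$ are holomorphic near $h=0$, satisfy $B_i'(0)=L_i$, and continue analytically off a discrete subset of $\mathbb Q\setminus\{0\}$. For $m=2$ it is the line on which $B_1=[L_1]$.

*Two conventions.* First, [WZ, BM] define integrability through a parity grading and the vanishing of high ιdivided powers. This is equivalent to our definition, and the grading records the parities of the $\ell$'s. In one direction, infinitely many divided powers of each parity have simple roots, all of the form $[\ell]$ with $\ell$ of that parity. In the other, the sign $(-1)^\ell$ is an even polynomial in $B_i$, so by (2) these signs commute and define the grading.

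Second, we take $(-q)^{-1/2}=\mathbf iq^{-1/2}$. This is the root for which ${}^\iota T_i=\tilde s_i$ at $h=0$. The other root goes with the limit $B_i\to-L_i$ and gives the same operators.

### Results

**Theorem 1.** *Let $M$ be irreducible and $h$ admissible. Then $\pi_h$ is isomorphic to the representation $\sigma_i\mapsto{}^\iota T_i$ on $M_q$.*

We deduce this from a statement in which the two representations are equal. Let $D$ be the set of $h$ such that $h(k^2-\ell^2)\notin\mathbb Z\setminus\{0\}$ for all eigenvalues $k,\ell$ of the $L_i$. It is the complement of a closed discrete subset of $\mathbb C$, and it contains every admissible $h$.

**Theorem 2.** *For any finite-dimensional integrable $M$ there are holomorphic functions $B_i:D\to\operatorname{End}M$ with $B_i(0)=L_i$ and the following property. For every admissible $h$ they make $M$ an integrable $U^\iota$-module, and $\pi_h(\sigma_i)={}^\iota T_i$.*

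**Previous work.** Bodish and Kalmykov conjectured this description of the monodromy for all split symmetric pairs [BK, Conjecture 8.10]. Xu had predicted a related statement in type AI [X, §1.2]. Bodish and Motorin proved Theorem 1 for generic $h$ and for $h=0$ [BM, Theorem 7.1], adapting an argument of Toledano Laredo [TL]. Theirs is the only earlier proof I know. It uses classical and quantum spin Howe duality, the Kohno–Drinfeld theorem for $\mathfrak{so}_{2n}$, an analytic Drinfeld twist, and a computation of the spin $R$-matrix.

**What is new.** We construct the quantum generators directly from $\nabla$ and derive their relations from the pentagon equation (Proposition 5). No Howe duality, $R$-matrix, twist or tensor equivalence is needed. Beyond textbook facts, the only input to Theorem 2 is the pentagon equation, which is already an early step in Drinfeld's proof of the Kohno–Drinfeld theorem. As by-products, "generic" becomes "$q$ is not a root of unity", and Theorem 2 also holds in types $D$ and $E$ (§7).

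**Borrowed ideas.** The recursion in Lemma 4 comes from [BM, Appendix A.4]; we prove it in full. Normalizing solutions at the faces of a chamber goes back to Drinfeld [Dr] and De Concini–Procesi [DP]. The operators $t_{0a}$ in §4 are an operator-valued version of the residues of Dubrovin's second structure connection [Du]. They play the role that Stokes matrices play in [X].

## 2. Two standard tools

**The Frobenius method** [CL, Ch. 4]. Let $A(r)$ be a matrix function holomorphic near $0$. Assume that no two eigenvalues of $A(0)$ differ by a nonzero integer.

- **(F1)** The equation $rF'=AF$ has a unique solution $F=H(r)r^{A(0)}$ with $H$ holomorphic and $H(0)=1$. It depends holomorphically on parameters.
- **(F2)** A holomorphic solution of $rX'=[A,X]$ is determined by $X(0)$. If $X_0$ commutes with $A(0)$, the solution with $X(0)=X_0$ is $FX_0F^{-1}=HX_0H^{-1}$.

For (F2), note that the leading term $X_nr^n$ of a nonzero solution satisfies $[A(0),X_n]=nX_n$, which forces $n=0$.

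**The associator** ([Dr, §2], [K, Ch. XIX]; see [BRW] for an elementary account). Let $X,Y$ be matrices and let $h$ be small. The equation

$$F'=h\Big(\frac Xx+\frac Y{x-1}\Big)F$$

has solutions $F_0\sim x^{hX}$ at $0$ and $F_1\sim(1-x)^{hY}$ at $1$. Put $\Phi(X,Y)=F_1^{-1}F_0$. This is a universal noncommutative power series in $hX$ and $hY$. By definition it is unchanged when scalars are added to $X$ and $Y$, and it equals $1$ if $X$ and $Y$ commute.

The coefficient of the word $(XY)^k$ is a convergent iterated integral. Termwise integration and Euler's product for the sine give its value:

$$(-h^2)^k\sum_{n_1>\dots>n_k>0}\frac1{n_1^2\cdots n_k^2}=\frac{(-\pi^2h^2)^k}{(2k+1)!}.\tag{3}$$

Suppose that matrices $t_{ab}=t_{ba}$, indexed by pairs in $\{0,1,2,3\}$, satisfy the *infinitesimal braid relations* $[t_{ab},t_{cd}]=0$ and $[t_{ab},t_{ac}+t_{bc}]=0$ for distinct indices. Drinfeld's pentagon equation, with the indices taken in the order $1,2,0,3$, is

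$$\Phi(t_{12},t_{02}+t_{23})\,\Phi(t_{01}+t_{02},t_{03})=\Phi(t_{02},t_{03})\,\Phi(t_{12}+t_{01},t_{23}+t_{03})\,\Phi(t_{12},t_{02}).\tag{4}$$

## 3. Rank one

Call a function $X:C\to\operatorname{End}M$ *flat* if $dX=[\omega,X]$. Flat functions form an algebra. The values of a flat function at different points are conjugate by parallel transport. Let $C_i$ be the open wall of $C$ on which $\alpha_i=0$.

**Lemma 3.** *For $h\in D$ there is a flat function $\Lambda_i$ that extends analytically to $C_i$ and equals $L_i$ there. It is holomorphic in $h$ and everywhere conjugate to $L_i$. At the base point,*

$$\pi_h(\sigma_i)=\mathbf i^{\Lambda_i}q^{-\Lambda_i^2/2}.$$

*Proof.* Write points near the wall as $u+\frac r2\alpha_i^\vee$ with $u\in C_i$. Then $\omega=A\,dr/r+\omega'$, where $\omega'$ involves only $du$. Both $A$ and $\omega'$ are holomorphic at $r=0$, and $A|_{r=0}=-hL_i^2$.

The form $\omega'|_{r=0}$ commutes with $L_i$. Indeed, let $a,b\notin\{i,i+1\}$. The roots $z_a-z_i$ and $z_a-z_{i+1}$ agree on the wall, and $L_i$ commutes with $J_{ai}^2+J_{a,i+1}^2$ and with $J_{ab}$.

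Take $H(r,u)$ from (F1) and put $\Lambda_i=HL_iH^{-1}$. It solves $r\partial_rX=[A,X]$. Since $\nabla$ is flat, so does $d_u\Lambda_i-[\omega',\Lambda_i]$. This expression vanishes at $r=0$, so it vanishes identically by (F2). Thus $\Lambda_i$ is flat near the wall, and parallel transport extends it to $C$.

The reflection $s_i$ sends $r$ to $-r$. Invariance of $\nabla$ and uniqueness in (F1) give $\tilde s_iH(-r)=H(r)\tilde s_i$. Hence, for a base point near the wall,

$$\pi_h(\sigma_i)=\tilde s_iH(-r)\,e^{-\pi\mathbf ihL_i^2}H(r)^{-1}=H(r)\,\mathbf i^{L_i}q^{-L_i^2/2}H(r)^{-1}.$$

Moving the base point in $C$ conjugates $\pi_h(\sigma_i)$ and $\Lambda_i$ by the same parallel transport. ∎

The ιquantum Weyl group is given by the same Gaussian.

**Lemma 4.** *For admissible $h$ and all $\ell\in\mathbb Z$, we have $\tau_\ell=\mathbf i^\ell q^{-\ell^2/2}$.*

*Proof.* Since $[\ell]^2-[j]^2=[\ell-j][\ell+j]$, for $k\ge2$ we have

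$$P_k([\ell])=[\ell]\cdot[\ell-k+2][\ell-k+4]\cdots[\ell+k-2]\,/\,[k]!.$$

We claim that for $k\ge1$

$$P_k([\ell+1])-P_k([\ell-1])=(q^\ell+q^{-\ell})P_{k-1}([\ell]).$$

This is immediate for $k=1$. For $k\ge2$, taking out the common factors leaves the identity

$$[\ell+1][\ell+k-1]-[\ell-1][\ell-k+1]=(q^\ell+q^{-\ell})[\ell][k],$$

which is checked by expanding. Summing over $k$ gives

$$\tau_{\ell+1}-\tau_{\ell-1}=\mathbf iq^{-1/2}(q^\ell+q^{-\ell})\tau_\ell,\qquad\tau_0=1,\quad\tau_1=\mathbf iq^{-1/2}.$$

The sequence $\mathbf i^\ell q^{-\ell^2/2}$ satisfies the same recursion and initial conditions. ∎

These two lemmas tell us to define $B_i=[\Lambda_i]$. It remains to check the relations (1).

## 4. The pentagon gives the ιSerre relation

**Proposition 5.** *Let $M$ be a finite-dimensional $\mathfrak{so}_3$-module and let $h\neq0$ be small. Put $\phi=\Phi(J_{12}^2,J_{23}^2)$ and $Z=\phi^{-1}[L_2]\phi$. Then $(\operatorname{ad}L_1)^2Z=Z$. In other words, $Z$ shifts the eigenvalues of $L_1$ by $\pm1$.*

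*Proof.* **Step 1: adding a fourth point.** Let $N=M\otimes\mathbb C^3=M\oplus M\oplus M$, with inclusions $e_a:M\to N$ and projections $e_a^*:N\to M$. The operator

$$\Omega=\sum_{a<b}J_{ab}\otimes J_{ab}=\sum_{a\ne b}J_{ab}\otimes E_{ab}$$

commutes with the diagonal action of $\mathfrak{so}_3$. For $\{a,b,c\}=\{1,2,3\}$ define

$$p_a=-2e_a^*\Omega,\qquad t_{0a}=e_ap_a,\qquad t_{ab}=(J_{ab}\otimes1+1\otimes J_{ab})^2.$$

Then $p_ae_a=0$ and $p_ae_b=-2J_{ab}$. The operator $t_{ab}$ commutes with $\Omega$. It acts by $J_{ab}^2$ on $e_cM$, and on $e_aM\oplus e_bM$ by

$$\begin{pmatrix}J_{ab}^2-1&2J_{ab}\\-2J_{ab}&J_{ab}^2-1\end{pmatrix}.$$

The terms $t_{0b}e_a=2e_bJ_{ab}$ and $p_at_{0b}=-2J_{ab}p_b$ cancel the off-diagonal entries. Therefore

$$\begin{aligned}t_{bc}\,e_a&=e_aJ_{bc}^2,&\qquad(t_{ab}+t_{0b})\,e_a&=e_a(J_{ab}^2-1),\\p_a\,t_{bc}&=J_{bc}^2\,p_a,&p_a\,(t_{ab}+t_{0b})&=(J_{ab}^2-1)\,p_a.\end{aligned}\tag{5}$$

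So $t_{0a}=e_ap_a$ commutes with $t_{bc}$ and with $t_{ab}+t_{0b}$. Adding the second statement to its version with $a,b$ exchanged gives $[t_{ab},t_{0a}+t_{0b}]=0$. Finally, $t_{12}+t_{13}+t_{23}$ is the Casimir operator of $N$, so it commutes with $t_{ab}$. Thus the infinitesimal braid relations hold, and so does (4).

**Step 2: one matrix entry of the pentagon.** By (5),

$$p_3\,\Phi(t_{12},t_{02}+t_{23})=\phi\,p_3,\qquad\Phi(t_{12}+t_{01},t_{23}+t_{03})\,e_2=e_2\,\phi.$$

Put

$$U=p_3\,\Phi(t_{01}+t_{02},t_{03}):N\to M,\qquad W=\Phi(t_{12},t_{02})^{-1}e_2:M\to N.$$

Multiplying (4) by $p_3$ on the left and by $W$ on the right gives

$$\phi\,UW=\big(p_3\,\Phi(t_{02},t_{03})\,e_2\big)\,\phi.$$

Now $t_{02}^2$, $t_{03}^2$, $p_3t_{03}$ and $t_{02}e_2$ all vanish. So only the words $(t_{02}t_{03})^k$ contribute to the bracket, and

$$p_3(t_{02}t_{03})^ke_2=(p_3e_2\,p_2e_3)^k\,p_3e_2=(-1)^k(2J_{23})^{2k+1}.$$

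By (3), the bracket equals

$$\sum_{k\ge0}\frac{(\pi h)^{2k}(2J_{23})^{2k+1}}{(2k+1)!}=\frac{\sinh(2\pi hJ_{23})}{\pi h}=\frac{\sin2\pi h}{\pi\mathbf ih}\,[L_2].$$

Hence $UW$ is a nonzero scalar multiple of $Z$.

**Step 3: weights.** Write $J=J_{12}$. The operator $J\otimes1+1\otimes J$ commutes with $\Omega$, with $1\otimes(E_{11}+E_{22})$ and with $1\otimes E_{33}$. So it commutes with $t_{01}+t_{02}$ and $t_{03}$, and $p_3$ intertwines it with $J$. Thus

$$JU=U(J\otimes1+1\otimes J).$$

The operators $t_{12}$ and $t_{02}$ preserve $N'=e_1M\oplus e_2M$. Their block entries on $N'$ are polynomials in $J$. Thus $W$ takes values in $N'$, and

$$WJ=(J\otimes1)W.$$

Since $(1\otimes J)^2=-1$ on $N'$, we obtain

$$(\operatorname{ad}J)^2(UW)=U(1\otimes J)^2W=-UW.$$

As $L_1=\mathbf iJ$, this is the assertion. ∎

## 5. Proof of Theorem 2

Put $B_i=[\Lambda_i]$. By interpolation on the spectrum of $L_i$, this is a polynomial in $\Lambda_i$ whose coefficients are entire in $h$. So it is flat and holomorphic on $D$. At $h=0$ it equals $L_i$.

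Fix $i\ne j$, and let $S$ be the difference of the two sides of the corresponding relation in (1). Then $S$ is flat. Since $D$ is connected, it suffices to prove $S=0$ for small $h\ne0$.

Restrict $\nabla$ to the points of $C$ with

$$\alpha_i=rx,\qquad\alpha_j=r(1-x),\qquad\alpha_k=1\quad(k\ne i,j),$$

where $r>0$ and $0<x<1$. There

$$\omega=h\Big(K\frac{dr}r+J_{\alpha_i}^2\frac{dx}x+J_{\alpha_j}^2\frac{dx}{x-1}\Big)+\eta.$$

Here $K$ is the sum of the $J_\alpha^2$ over the positive roots in the span of $\alpha_i$ and $\alpha_j$, and $\eta$ collects the remaining roots. Each remaining root has the form $n+r\lambda(x)$, with $n\ge1$ and $\lambda$ affine. So $\eta$ is holomorphic near $\{r=0,\ 0\le x\le1\}$, and its $dx$-component vanishes at $r=0$.

For fixed $r$, the function $\Lambda_i$ solves the equation in $x$ and is holomorphic at $x=0$ with value $L_i$. Apply (F1) and (F2) in the variable $x$, with $r$ as a parameter. They show that $\Lambda_i$ extends holomorphically to $r=0$, with value $F_0L_iF_0^{-1}$. Likewise $\Lambda_j$ extends with value $F_1L_jF_1^{-1}$. Here $F_0,F_1$ are the solutions that define $\phi=\Phi(J_{\alpha_i}^2,J_{\alpha_j}^2)$. At $r=0$ the pair $(B_i,B_j)$ is therefore conjugate, by $F_0$, to

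$$\big([L_i],\ \phi^{-1}[L_j]\phi\big).$$

If $i,j$ are not adjacent, then $\phi=1$ and this pair commutes. If they are adjacent, the pair satisfies the cubic relation by Proposition 5 and (2). For $j=i-1$, use the indices $i+1,i,i-1$ as $1,2,3$; this only changes the signs of $L_i$ and $L_j$.

So $S$ is holomorphic in $r$ and vanishes at $r=0$. For small $h$, no two eigenvalues of $hK$ differ by a nonzero integer. Hence (F2), now in the variable $r$, gives $S=0$.

Evaluate the $B_i$ at the base point. They satisfy (1) and are diagonalizable with eigenvalues $[\ell]$. For admissible $h$, Lemmas 4 and 3 give

$${}^\iota T_i=\mathbf i^{\Lambda_i}q^{-\Lambda_i^2/2}=\pi_h(\sigma_i).\qquad∎$$

## 6. Proof of Theorem 1

We must identify the module of Theorem 2 with $M_q$. For $m=2$, both have $B_1=[L_1]$. For $m\ge3$ we use the standard rigidity argument.

**Lemma 6.** *Let $m\ge3$. Any two solutions $(B_i)$, $(B_i')$ of (1) in $(\operatorname{End}M)[[h]]$ with constant terms $L_i$ are simultaneously conjugate.*

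*Proof.* Suppose $B_i'\equiv B_i+h^nY_i$ modulo $h^{n+1}$, with $n\ge1$. Subtract the two sets of relations and take the coefficient of $h^n$. The result says that the operators $L_i+\varepsilon Y_i$ on $M[\varepsilon]/(\varepsilon^2)$ satisfy (1) at $q=1$.

They therefore define an extension of the $\mathfrak{so}_m$-module $M$ by itself. It splits by Weyl's theorem, so $Y_i=[g_n,L_i]$ for a single $g_n\in\operatorname{End}M$. Conjugating the $B_i$ by $1+h^ng_n$ makes the two solutions agree modulo $h^{n+1}$. Now iterate. ∎

By Lemma 6, every word in the generators has the same trace on our module and on $M_q$ for $h$ near $0$. By analytic continuation, the traces agree at every admissible $h$. Finite-dimensional modules over a $\mathbb C$-algebra with the same character have the same composition factors. Since $M_q$ is irreducible, the two modules are isomorphic.

An isomorphism intertwines the operators ${}^\iota T_i$, because they are functions of the $B_i$. Theorem 1 now follows from Theorem 2. ∎

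## 7. A by-product: types D and E

Let $\mathfrak g$ be of type $D$ or $E$, with Chevalley basis $x_\alpha$. The split subalgebra $\mathfrak k$ is spanned by the elements $J_\alpha=x_\alpha-x_{-\alpha}$. Put $L_i=\mathbf iJ_{\alpha_i}$. The connection $\nabla$ is flat and invariant [BK]. The ιquantum group is presented by (1), with adjacency read from the Dynkin diagram [CLW].

**Corollary 7.** *Theorem 2 holds for every finite-dimensional integrable $\mathfrak k$-module $M$. The module it produces is the unique deformation of $M$, up to isomorphism over $\mathbb C[[h]]$.*

*Proof.* The proof of Theorem 2 used type $A$ twice: to show that $\omega'|_{r=0}$ commutes with $L_i$, and to identify the algebra generated by $L_i$ and $L_j$. Both points concern only rank-two root subsystems. In a subsystem $A_1\times A_1$, the two elements $J_\alpha$ commute. In a subsystem $A_2$, the three elements $J_\alpha$ are, up to sign, the $J_{12},J_{23},J_{13}$ of a copy of $\mathfrak{so}_3$. No other subsystems occur, so both arguments apply unchanged.

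Lemma 6 also applies, because $\mathfrak k$ is semisimple and is presented by (1) at $q=1$ [B]. ∎

We make no claim about the non-simply-laced types.

## References

- **[B]** S. Berman, *On generators and relations for certain involutory subalgebras of Kac–Moody Lie algebras*, Comm. Algebra 17 (1989).
- **[BK]** E. Bodish, A. Kalmykov, *Orthogonal Howe duality and dynamical (split) symmetric pairs*, arXiv:2405.08126.
- **[BM]** E. Bodish, I. Motorin, *A Kohno–Drinfeld theorem for ιquantum Weyl groups*, arXiv:2608.06473.
- **[BRW]** M. Bordemann, A. Rivezzi, T. Weigel, *A gentle introduction to Drinfel'd associators*, arXiv:2304.07012.
- **[CL]** E. Coddington, N. Levinson, *Theory of Ordinary Differential Equations*, McGraw-Hill, 1955.
- **[CLW]** X. Chen, M. Lu, W. Wang, *A Serre presentation for the ιquantum groups*, Transform. Groups 26 (2021).
- **[DP]** C. De Concini, C. Procesi, *Hyperplane arrangements and holonomy equations*, Selecta Math. 1 (1995).
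- **[Dr]** V. Drinfeld, *On quasitriangular quasi-Hopf algebras and a group closely connected with* $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, Leningrad Math. J. 2 (1991).
- **[Du]** B. Dubrovin, *Geometry of 2D topological field theories*, Lecture Notes in Math. 1620, Springer, 1996.
- **[IK]** N. Iorgov, A. Klimyk, *Classification theorem on irreducible representations of the q-deformed algebra* $U_q'(\mathrm{so}_n)$, Int. J. Math. Math. Sci. (2005); arXiv:math/0702482.
- **[K]** C. Kassel, *Quantum Groups*, Springer, 1995.
- **[TL]** V. Toledano Laredo, *A Kohno–Drinfeld theorem for quantum Weyl groups*, Duke Math. J. 112 (2002).
- **[WZ]** W. Wang, W. Zhang, *Relative braid group symmetries on modified iquantum groups and their modules*, preprint, 2025.
- **[X]** X. Xu, *Stokes phenomenon and reflection equations*, arXiv:2006.03393.
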